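# Gaussian tails and power savings in quantum ergodicity on large hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anantharaman and Saha proved that the quantum variance of local and pseudolocal operators tends to zero along uniformly discrete, Benjamini–Schramm convergent hyperbolic surfaces with a uniform spectral gap. We prove a Gaussian tail bound for the same operators. On principal congruence surfaces and typical Weil–Petersson surfaces of genus $g$, at most $Cg^{1-c\varepsilon^2}$ eigenfunctions in a fixed window deviate by more than $\varepsilon$. The previous bound, for multiplication operators, was $Cg/(\varepsilon^2\log g)$. We also replace uniform discreteness by a necessary and sufficient condition.

## 1. Results

Let $X=\Gamma\backslash\mathbb H$ be a closed connected oriented hyperbolic surface, with area $V$ and fundamental domain $\mathcal D$. Put $H=-\Delta-\frac14$, and let $(\psi_j)$ be any orthonormal eigenbasis, $H\psi_j=\lambda_j^2\psi_j$. Fix $\eta,S>0$, an integer $k\ge0$, and a compact interval $I\subset(0,\infty)$ of positive length.

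An *observable* is a linear map $A$ from $C^\infty(\mathbb H)$ to measurable functions that commutes with $\Gamma$ and satisfies
$$|Av(x)|\le\|v\|_{C^k(B(x,S))}.$$
These are the operators of [AS], described as there by their lifts. They include differential operators with bounded coefficients and bounded kernels of finite propagation. With $\varphi_\lambda$ the spherical function, set
$$\langle A\rangle_\lambda=\frac1V\int_{\mathcal D}\big[A\varphi_\lambda(d(x,\cdot))\big](x)\,dx,\qquad \xi_j=\langle A\psi_j,\psi_j\rangle-\langle A\rangle_{\lambda_j}.$$
The *quantum variance* is $N_I^{-1}\sum_{\lambda_j\in I}|\xi_j|^2$, where $N_I=\#\{j:\lambda_j\in I\}$.

### Previous work

Assume Benjamini–Schramm (BS) convergence to $\mathbb H$, a uniform spectral gap, and a uniform lower bound on the injectivity radius. The variance then tends to zero

- for multiplication operators (Le Masson–Sahlsten [LS1]);
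- for bounded kernels, in all rank one spaces (Abert–Bergeron–Le Masson [ABL]);
- for all observables (Anantharaman–Saha [AS]).

For multiplication operators, [LS1, LS2] give quantitative estimates, of order $1/\log g$ on random surfaces. Recent papers treat off-diagonal matrix elements [Hi], Schrödinger operators [HLMSU] and higher rank [BMMP].

These are all second moment estimates. To my knowledge, the best bound they give for the number of $j$ with $|\xi_j|>\varepsilon$ is of order $V/(\varepsilon^2\log V)$.

### What is new

Define the mean number of short loops,
$$\Theta(R)=\frac1V\int_{\mathcal D}\#\{\gamma\in\Gamma\setminus\{1\}:d(x,\gamma x)\le R\}\,dx .$$
Throughout, $C,c>0$ depend only on $\eta,I,S,k$ and may change from line to line.

**Theorem 1.** *Suppose that the first positive eigenvalue of $-\Delta$ on $X$ is at least $\eta$, and that $\Theta(R)\le e^{-R}$ for some $R\ge2$. Then for every observable and every $\varepsilon>0$,*
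$$\#\{j:\lambda_j\in I,\ |\xi_j|>\varepsilon\}\le C\,V e^{-c\varepsilon^2R}.$$

**Corollary 2.** *Under these hypotheses:*

**(a)** $V^{-1}\sum_{\lambda_j\in I}|\xi_j|^q\le(Cq/R)^{q/2}$ *for all $q\ge2$.*

**(b)** *Every nonempty set $\mathcal J\subset\{j:\lambda_j\in I\}$ satisfies*
$$\Big\|\frac1{|\mathcal J|}\sum_{j\in\mathcal J}|\psi_j|^2-\frac1V\Big\|_{L^1(X)}\le C\sqrt{\frac{\log(2+V/|\mathcal J|)}{R}} .$$

**(c)** *One can take $R=\frac18\log g$ for principal congruence covers, of large genus $g$, of a fixed compact quaternionic surface over $\mathbb Q$. The same holds for Weil–Petersson random surfaces with probability tending to $1$. On these surfaces, for every observable, at most $Cg^{1-c\varepsilon^2}$ indices with $\lambda_j\in I$ have $|\xi_j|>\varepsilon$.*

In case (c), therefore, every family of $g^{1-o(1)}$ eigenfunctions in the window equidistributes on average.

Exponential decay in $R$ is the best possible order. On a congruence cover $V\le e^{CR}$, while a real eigenfunction lifted from the base keeps a fixed nonzero deviation against a suitable lifted test function.

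Now put $\Lambda(X)=\sum\log(1/l)$, summed over the lengths $l<1$ of primitive closed geodesics.

**Theorem 3.** *Let $X_p$ BS-converge to $\mathbb H$ and have a uniform spectral gap. The quantum variance tends to zero for every sequence of observables if and only if $\Lambda(X_p)=o(\operatorname{Vol}X_p)$.*

Under BS convergence, a lower bound on the injectivity radius implies this condition. So Theorem 3 contains the main theorem of [AS]. It also allows, for example, boundedly many geodesics of length $e^{-o(V)}$.

### Method

We first show that, with exponentially few exceptions, a deviating eigenfunction must put mass on a fixed set of small density. This uses a Morawetz-type identity on $\mathbb H$, and Chebyshev amplification in the spirit of [BL].

We then prove a Chernoff bound for the mass on that set. The relevant Laplace transform does not come from a positive measure. We construct it from a Green function twisted as in the Rytov approximation, and replace positivity by a bound on a line and complex interpolation. Interpolation plays a related role in the matrix expander Chernoff bound [GLSS]. Large deviations at high frequency on a fixed manifold were studied in [An, AR], using a semiclassical parameter that is absent here.

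## 2. Preliminaries

Write $\mathbf Ef=V^{-1}\int_Xf$. All kernels on $\mathbb H\times\mathbb H$ are invariant under the diagonal action of $\Gamma$.

A radial kernel $\kappa$ acts on $\psi_j$ by its spherical transform $\hat\kappa(\lambda_j)$, and
$$\|\kappa\|_2^2=\frac1{2\pi}\int_0^\infty|\hat\kappa(\mu)|^2\mu\tanh(\pi\mu)\,d\mu .$$
By Schur's test, a kernel dominated by a radial $\kappa\in L^1(\mathbb H)$ has norm at most $\|\kappa\|_1$ on both $L^2(\mathbb H)$ and $L^2(X)$.

**Decay of correlations.** Let $SX=\Gamma\backslash\mathrm{PSL}_2(\mathbb R)$, and let $\partial_\theta$ generate the rotations. We use the standard consequence of the spectral gap (see [CHH]) that mean zero functions $\beta,\beta'$ on $SX$ satisfy
$$|\langle\beta(\cdot\,g),\beta'\rangle|\le Ce^{-c\,d(i,gi)}(\|\beta\|_2+\|\partial_\theta\beta\|_2)(\|\beta'\|_2+\|\partial_\theta\beta'\|_2).\tag{1}$$
In particular, the average $M_t$ over balls of radius $t$ in $\mathbb H$ has norm at most $Ce^{-ct}$ on mean zero functions in $L^2(X)$.

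**Hilbert–Schmidt norms.** Put $\|K\|_\Gamma^2=\int_{\mathcal D}\int_{\mathbb H}|K|^2$; either variable may be the one in $\mathcal D$. If $|K|\le M$ and $K$ vanishes for $d>\rho$, then
$$\|K\|_{HS(X)}^2=\sum_{\gamma\in\Gamma}\int_{\mathcal D}\int_{\mathbb H}K(x,y)\overline{K(\gamma x,y)}\,dy\,dx\le\|K\|_\Gamma^2+CM^2e^\rho V\Theta(2\rho).\tag{2}$$
Set $n=\lfloor c_0R\rfloor$. The $n$-dependent kernels to which we apply (2) have $M\le C^n$ and $\rho\le Cn$, with $C$ independent of $c_0$. We fix $c_0$ so small that for these kernels
$$\|K\|_{HS(X)}^2\le\|K\|_\Gamma^2+V/n.\tag{3}$$

**Reductions.** Fix a smooth radial $\chi\ge0$ of integral $1$, supported in $d\le1$, with $\hat\chi\ge\frac12$ on $I$. By (2),
$$N_I\le CV(1+\Theta(2)).\tag{4}$$

The operator $\chi A\chi$ has kernel $\int\chi(x,x')[A\chi(\cdot,y)](x')\,dx'$. This kernel is supported in $d\le S+2$, and its derivatives of each order are uniformly bounded. Replacing $A$ by $\chi A\chi$ multiplies $\langle A\psi_j,\psi_j\rangle$ by $\hat\chi(\lambda_j)^2$. It has the same effect on $\langle A\rangle_{\lambda_j}$, as one sees by moving the fundamental domain from $x$ to $x'$. Taking real and imaginary parts, we may therefore assume that **$A$ is self-adjoint and has such a smooth kernel**.

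Then $|\xi_j|\le C$, and $\lambda\mapsto\langle A\rangle_\lambda$ is uniformly Lipschitz. In view of (4), it suffices to treat
$$n^{-1/2}\le\varepsilon\le\varepsilon_0$$
for a small constant $\varepsilon_0$. In particular $n$ is large.

For a function $f$ on $X$, put $f_1(x)=\int_{B(x,1)}f$, the integral being taken in $\mathbb H$. After rescaling $\varepsilon$, Theorem 1 follows from two propositions.

**Proposition A.** *There is a continuous function $f$ on $X$ with*
$$0\le f\le C,\qquad\mathbf Ef\le C\varepsilon,\tag{5}$$
*such that $|\xi_j|\le C\varepsilon+C\int_Xf_1|\psi_j|^2$ for all but $CVe^{-c\varepsilon^2n}$ indices with $\lambda_j\in I$.*

**Proposition B.** *If $f$ satisfies (5), then $\int_Xf_1|\psi_j|^2\le C\varepsilon$ for all but $CVe^{-\varepsilon^2n}$ indices with $\lambda_j\in I$.*

## 3. An inequality on the hyperbolic plane

**Lemma 4.** *There is a continuous $f$ satisfying (5) such that, for all $\lambda\in I$ and $v\in C_c^\infty(\mathbb H)$,*
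$$|\langle(A-\langle A\rangle_\lambda)v,v\rangle|\le C\int_{\mathbb H}f\,(|v|^2+|\nabla v|^2)+C\mathcal E,$$
*where $\mathcal E=\varepsilon\|v\|^2+\varepsilon^{-3}\|(H-\lambda^2)v\|^2$.*

*Proof.* In this proof $x+iy$ is the half-plane coordinate. Put $U=y\partial_x$, $Y=y\partial_y$ and $Z=Y-\frac12$. The operators $U,Z$ are skew-symmetric, $[Z,U]=U$, and $H=-U^2-Z^2$.

Let $r=(H-\lambda^2)v$. Then
$$\operatorname{Re}\langle r,Zv\rangle=\operatorname{Re}\langle Uv,(Z-1)Uv\rangle=-\|Uv\|^2 .$$
Since $\|Zv\|\le C(\|v\|+\|r\|)$, this gives
$$\|Uv\|^2+\|r\|^2\le C\varepsilon\mathcal E.\tag{6}$$

*Step 1: replacing $A$ by its symbol.* Put
$$e_\pm=y^{1/2\pm i\lambda},\qquad v_\pm=\tfrac12\big(v\pm(i\lambda)^{-1}Zv\big),\qquad\beta_\pm=e_\pm^{-1}Ae_\pm-\langle A\rangle_\lambda .$$
Consider the functions
$$(A-\langle A\rangle_\lambda)v-\beta_+v_+-\beta_-v_-,\qquad Uv_\pm,\qquad(Z\mp i\lambda)v_\pm .\tag{7}$$
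We claim that their $L^2$ norms are at most $C(\|Uv\|+\|r\|)$.

Fix coordinate rectangles $\Omega\Subset\Omega'$ containing $B(i,S+3)$. Let $\tilde v(y)$ be the average of $v$ in $x$ against a fixed smooth bump on the horizontal side of $\Omega'$. By Poincaré's inequality and one integration by parts, both $v-\tilde v$ and $(Z^2+\lambda^2)\tilde v$ have $L^2(\Omega')$ norm at most $Cm$, where $m=\|Uv\|_{L^2(\Omega')}+\|r\|_{L^2(\Omega')}$.

Variation of constants gives $v_0\in\operatorname{span}(e_+,e_-)$ with $\|v-v_0\|_{L^2(\Omega')}\le Cm$. Interior elliptic regularity then gives $\|v-v_0\|_{H^2(\Omega)}\le Cm$. The expressions (7) vanish on $v_0$, so their norms on $B(i,1)$ are at most $Cm$. The affine isometries act transitively and preserve $U$ and $Z$. Translating this estimate and integrating its square over the centre proves the claim.

By (6), it remains to bound $\int\beta\rho$, where $\beta\in\{\beta_+,\beta_-\}$ and $\rho$ is one of the four products $v_\pm\overline{v_{\pm'}}$. Put $W=|v|+|\nabla v|$. By the claim, for some $\tau\in\{0,\pm2\lambda\}$,
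$$|U\rho|+|(Y-1-i\tau)\rho|\le r_1W,\qquad\text{where }\|r_1\|^2\le C\varepsilon\mathcal E .$$
Since $Y^*=1-Y$, every $C^1$ function $\phi$ satisfies
$$\Big|\int(U\phi)\rho\Big|+\Big|\int\big((Y+i\tau)\phi\big)\rho\Big|\le\int|\phi|\,r_1W\le\varepsilon\int|\phi|^2W^2+C\mathcal E.\tag{8}$$

*Step 2: horocycle averages.* Let $n_u$ and $a_t$ be the isometries $\zeta\mapsto\zeta+u$ and $\zeta\mapsto e^t\zeta$, and identify $x+iy$ with $n_xa_{\log y}$. Then $\beta_\pm$ extends to the function
$$\beta_\pm(g)=[A(e_\pm\circ g^{-1})](gi)-\langle A\rangle_\lambda$$
on $SX$. It is bounded together with its first derivatives in $g$ and $\lambda$. It has mean zero, because the rotational average of $e_\pm$ is $\varphi_\lambda$.

Fix $\omega\in C_c^\infty(-1,1)$ of integral $1$, and put
$$\beta_t(g)=\int\omega(u)\beta(gn_ua_{-t})\,du,\qquad\beta'_t(g)=\int u\,\omega(u)\beta(gn_ua_{-t})\,du .$$
Since $n_ua_{-t}=a_{-t}n_{e^tu}$, (1) bounds their mean squares over $SX$ by
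$$C\iint_{[-1,1]^2}(1+e^t|u-u'|)^{-c}\,du\,du'\le Ce^{-ct}.$$

Both functions are bounded and Lipschitz in $(\theta,\lambda)$, uniformly in $t\ge0$. Indeed, $\mathrm{Ad}(a_tn_{-u})\partial_\theta=e^tp(u)U+O(1)$ for a polynomial $p$, where $U$ generates $n_u$. Moreover $e^t(U\beta)(gn_ua_{-t})=\partial_u[\beta(gn_ua_{-t})]$, so an integration by parts removes the large term.

A bounded Lipschitz function on a fixed rectangle satisfies $\sup|\cdot|^4\le C\iint|\cdot|^2$. Let $F_t(\zeta)$ be the supremum of $|\beta_t(g)|+|\beta_t'(g)|$ over $gi=\zeta$, $\lambda\in I$, and both choices of $\beta$. This is a continuous function on $X$, and we have shown that
$$F_t\le C,\qquad\mathbf EF_t^4\le Ce^{-ct}.\tag{9}$$

*Step 3: conclusion.* In coordinates, $\beta_t(x,y)=\int\omega(u)\beta(x+yu,ye^{-t})\,du$. Hence $(Y+\partial_t)\beta_t=U\beta_t'$. Also $\beta_0-\beta=U\phi_0$, where
$$\phi_0=\int\omega(u)\int_0^u\beta(x+yu',y)\,du'\,du$$
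is bounded. Integrating $\partial_t(e^{-i\tau t}\beta_t)$ gives
$$\beta=e^{-i\tau L}\beta_L+(Y+i\tau)\int_0^Le^{-i\tau t}\beta_t\,dt-U\Big(\phi_0+\int_0^Le^{-i\tau t}\beta_t'\,dt\Big).$$
By (8) and the bound $\varepsilon\|W\|^2\le C\mathcal E$, the required inequality holds with
$$f=F_L+\varepsilon\Big(\int_0^LF_t\,dt\Big)^2 .$$
Take $L=C\log(1/\varepsilon)$. Then $f\le C(1+\varepsilon L^2)\le C$. By (9) and Minkowski's inequality, $\mathbf Ef\le C\varepsilon$. ∎

## 4. Proof of Proposition A

Fix $\lambda\in I$. With $C_1$ the constant of Lemma 4, put
$$N=C_1\chi\big(f+\nabla^*f\nabla+\varepsilon+\varepsilon^{-3}(H-\lambda^2)^2\big)\chi,\qquad B=c_1\varepsilon^3\big(2N\pm\chi(A-\langle A\rangle_\lambda)\chi\big).$$
All derivatives fall on $\chi$. Thus $B$ is self-adjoint, and its kernel is uniformly bounded and supported in $d\le S+4$. For a small constant $c_1$, Lemma 4 gives
$$c\,\chi^2(H-\lambda^2)^2\le B\le1\qquad\text{on }L^2(\mathbb H).$$

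Define a polynomial $q$ of degree $n$ by
$$q(\sin^2\theta)=\frac{\sin(2n+1)\theta}{(2n+1)\sin\theta}.$$
It has the following properties.

- $q(t)=\prod_{m=1}^n(1-t/t_m)$ with all $t_m\in(0,1)$.
- $q(t)^2\le2/(1+n^2t)$ on $[0,1]$.
- $q(-\sinh^2\theta)=\frac1{2n+1}\sum_{|m|\le n}e^{2m\theta}\ge\frac14e^{n\theta}$ for $\theta\ge0$.

The absolute values of its coefficients sum to $q(-1)\le6^n$, so (3) applies to $q(B)\chi$.

By operator monotonicity of the inverse, $q(B)^2\le2\big(1+cn^2\chi^2(H-\lambda^2)^2\big)^{-1}$ on $L^2(\mathbb H)$. Test this on $\chi(\cdot,y)$ and integrate over $y\in\mathcal D$. Since $|\hat\chi|\le1$,
$$\|q(B)\chi\|_\Gamma^2\le CV\int_0^\infty\frac{\mu\,d\mu}{1+cn^2(\mu^2-\lambda^2)^2}\le\frac{CV}n .$$
By (3), we obtain on the surface
$$\sum_{\lambda_j\in I}\|q(B)\psi_j\|^2\le CV/n .$$

The function $\tilde q(t)=\prod_m(1-t/t_m)_+^2$ is convex and nonincreasing on $\mathbb R$, and $\tilde q\le q^2$. If $\langle B\psi_j,\psi_j\rangle\le-\varepsilon^4$, Jensen's inequality gives
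$$\|q(B)\psi_j\|^2\ge\tilde q(-\varepsilon^4)\ge ce^{c\varepsilon^2n}.$$
So this happens, for either sign in $B$, for at most $CVn^{-1}e^{-c\varepsilon^2n}$ indices.

For every other $j$ with $\lambda_j\in I$ and $|\lambda_j-\lambda|\le\varepsilon^2$,
$$|\xi_j|\le C\varepsilon+C\langle N\psi_j,\psi_j\rangle\le C\varepsilon+C\int_Xf\big(|\chi\psi_j|^2+|\nabla\chi\psi_j|^2\big)\le C\varepsilon+C\int_Xf_1|\psi_j|^2 .$$
The last step is Cauchy–Schwarz. Finally, cover $I$ by $C\varepsilon^{-2}\le Cn$ such windows. ∎

## 5. A twisted Green function

Fix $f$ satisfying (5) and $\lambda\in I$, and put $s_0=\frac12+i\lambda$. From now on $x,y,w$ are points of $\mathbb H$. Define
$$\ell=\log\cosh d(x,y),\qquad g_s=e^{-s\ell},\qquad L_s=-\Delta+s(s-1)=H+(s-\tfrac12)^2 .$$
A direct computation and two beta integrals give, for $\operatorname{Re}s>0$,
$$L_sg_s=E_s:=s(s+1)g_{s+2},\qquad\mathfrak c(s):=\int E_s(i,w)(\operatorname{Im}w)^s\,dw=2^{s+1}\sqrt\pi\,\frac{\Gamma(s+\frac12)}{\Gamma(s)}\ne0 .$$
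Note that $\mathfrak c(s_0)=\hat E_{s_0}(\lambda)$.

### 5.1 A majorant

**Lemma 5.** *There are smooth functions $a,b$ on $X$, with $a$ real, such that*
$$a=\big(2s_0(2s_0-1)-\Delta\big)b,\qquad a\ge f_1,\qquad|a|+|b|\le C,\qquad\mathbf E|b|\le C\varepsilon .$$

*Proof.* The regular radial solution of $\Delta\phi=2s_0(2s_0-1)\phi$ is
$$\phi(r)=\frac1{2\pi}\int_0^{2\pi}(\cosh r+\sinh r\cos\theta)^{2i\lambda}\,d\theta=e^{2i\lambda r}\frac{\Gamma(\frac12+2i\lambda)}{\sqrt\pi\,\Gamma(1+2i\lambda)}+o(1).$$
It winds around $0$. Hence there are three nonnegative radial bumps whose integrals against $\phi$ have $0$ in the interior of their convex hull. The same bumps work for nearby $\lambda$.

Add a nonnegative combination of them to a radial bump that majorizes $\mathbf 1_{d\le1}$. This gives a radial $\kappa\in C_c^\infty$ with $\kappa\ge\mathbf 1_{d\le1}$ and $\int\kappa\phi=0$.

Let $\kappa'$ be a regular radial solution of $(2s_0(2s_0-1)-\Delta)\kappa'=\kappa$. By Green's formula, its Wronskian with $\phi$ vanishes beyond the support of $\kappa$. After subtracting a multiple of $\phi$, it has compact support. By compactness of $I$, the sizes and supports of $\kappa,\kappa'$ can be bounded uniformly in $\lambda$. Take $a=\kappa*f$ and $b=\kappa'*f$. ∎

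### 5.2 The phase

Given $x,y,w$, put $D=d(x,y)$, and define $t\in[0,D]$ and $h\ge0$ by
$$d(x,w)=t+h,\qquad d(w,y)=D-t+h .$$
Let $\gamma_{xy}$ be the unit speed geodesic from $x$ to $y$. Triangles in $\mathbb H$ are uniformly thin, so $d(w,\gamma_{xy}(t))\le h+C$. Therefore
$$\text{the set of $w$ with given }\lfloor t\rfloor,\lfloor h\rfloor\text{ has area at most }Ce^h.\tag{10}$$

Call a kernel $\Psi$ *almost additive with exponent $\nu>0$* if, for $j,m\in\{1,2\}$,
$$|\Psi(x,x)|+|\nabla_x^j\Psi|+|\nabla_y^m\Psi|\le C,\qquad|\nabla_x^j\nabla_y^m\Psi|\le Ce^{-\nu d}.$$
In that case $\Psi^\triangle=\Psi(x,w)+\Psi(w,y)-\Psi(x,y)$ satisfies
$$|\nabla_x^j\Psi^\triangle|\le Ce^{-\nu t},\quad|\nabla_y^m\Psi^\triangle|\le Ce^{-\nu(D-t)},\quad|\nabla_x^j\nabla_y^m\Psi^\triangle|\le Ce^{-\nu D},\quad|\Psi^\triangle|\le C(1+h).\tag{11}$$
For the second bound, integrate $\nabla_x\nabla_y^m\Psi$ along $\gamma_{xw}$, using $d(\gamma_{xw}(t'),y)\ge D-t+|t'-t|$. The first bound is symmetric, and the third is immediate. For the fourth, move $w$ to $\gamma_{xy}(t)$ at a cost $C(1+h)$. Then $\Psi^\triangle-\Psi(w,w)$ is a double integral of $\nabla_x\nabla_y\Psi$ over the two parts of the geodesic, and is bounded.

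The kernel $\ell$ is almost additive with exponent $1$. Indeed, $|\nabla\ell|\le1$, and $\nabla_x\nabla_y\ell$ has size $\cosh^{-2}d$ along the geodesic and $\cosh^{-1}d$ across it. The other bounds follow by differentiating $\nabla^2\ell=\mathrm{Id}-\nabla\ell\otimes\nabla\ell$, which holds in each variable.

Put $J=e^{-\ell^\triangle}\asymp e^{-2h}$, and define
$$\Phi(x,y)=\frac1{\mathfrak c(s_0)}\int J^{s_0}\Big[s_0(s_0+1)\big(g_2(x,w)+g_2(w,y)\big)+2s_0^2J\Big]b(w)\,dw .\tag{12}$$
Let $P=\mathfrak c(s_0)^{-1}E_{s_0}\circ a$, where $\circ$ denotes composition of operators. Unless stated otherwise, $L_s$ acts on the first variable of a kernel.

**Lemma 6.** *The kernel $\Phi$ is almost additive with exponent $7/8$, and*
$$L_{s_0}(g_{s_0}\Phi)=P\circ g_{s_0}.\tag{13}$$
*Moreover, with $b_1(x)=\int e^{-3d(x,w)}|b(w)|\,dw$,*
$$|\Phi(x,y)|\le C\sum_{m=0}^{\lfloor D\rfloor}b_1(\gamma_{xy}(m)).\tag{14}$$

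*Proof.* The factor multiplying $b(w)$ in (12) is $O(e^{-3h})$, which gives (14).

Apply (11) to $\ell$, and use $g_2(x,w)\asymp e^{-2t-2h}$ and $g_2(w,y)\asymp e^{-2(D-t)-2h}$. Derivatives in $x$ improve the bound $O(e^{-3h})$ by a factor $e^{-t}$, derivatives in $y$ by $e^{-(D-t)}$, and mixed derivatives by $e^{-D}$. By (10), the pure derivatives of $\Phi$ are bounded and the mixed ones are $O((1+D)e^{-D})$. On the diagonal, $\Phi$ is bounded by (14).

The hyperbolic law of cosines gives $\nabla_w\ell(x,w)\cdot\nabla_w\ell(w,y)=1-J$. Hence
$$\big(2s(2s-1)-\Delta_w\big)\big[g_s(x,w)g_s(w,y)\big]=g_s(x,y)J^s\Big[s(s+1)\big(g_2(x,w)+g_2(w,y)\big)+2s^2J\Big].$$
Integrate against $b(w)$ and apply $L_s$ in $x$. For large $\operatorname{Re}s$, Green's formula turns the left side into $E_s\circ a_s\circ g_s$, where $a_s=(2s(2s-1)-\Delta)b$. Both sides of the resulting identity converge and are holomorphic for $\operatorname{Re}s>0$. Taking $s=s_0$ gives (13). ∎

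### 5.3 The equation of the twisted kernel

Parametrize $s$ by
$$s=s(u)=\tfrac12+\sqrt{-\lambda^2+i\alpha(1-u)},\qquad\text{so that}\qquad L_s=H-\lambda^2+i\alpha(1-u).$$
For $|u|\le1$ we take the root in the closed first quadrant; thus $s(1)=s_0$. Fix the constant $\alpha$ so large that $\operatorname{Re}s\ge2$ for $|u|\le\frac12$. Then fix $\delta>0$ so that $s$ is holomorphic, with $\operatorname{Re}s\ge0.45$, on $|u|<1+3\delta$. Both choices are uniform in $\lambda\in I$.

For complex $z$, define
$$G(x,y)=g_s(x,y)\,e^{z\Phi(x,y)} .$$

**Lemma 7.** *There is a constant $z_0>0$ with the following property. For $|u|<1+3\delta$ and $|z|<z_0$ there are kernels $\Sigma,Q$, holomorphic in $(u,z)$ and bounded by $Ce^{-1.1d}$, such that*
$$L_sG-z\,\Sigma\circ G=Q,\qquad\Sigma|_{(u,z)=(1,0)}=P.\tag{15}$$

*Proof.* Take $z_0$ so small that $|e^{z\Phi}|\le Ce^{d/20}$ and $|e^{z\Phi^\triangle}|\le Ce^{h/20}$. Consider the Banach spaces of continuous kernels with norms
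$$\|\sigma\|_{\mathcal F}=\sup e^{3d/4}|\sigma|,\qquad\|\theta\|_{\mathcal B}=\sup|\theta|+\sup e^{3d/4}\big(|\nabla_y\theta|+|\nabla_y^2\theta|\big).$$
In $\mathcal B$ the two derivatives are also required to be continuous. Define
$$T_{s,z}\sigma(x,y)=\int\sigma(x,w)J^se^{z\Phi^\triangle}\,dw,\qquad\text{so that}\qquad(G\sigma)\circ G=G\;T_{s,z}\sigma .$$

The integrand is $O(e^{-3t/4-1.6h})\|\sigma\|_{\mathcal F}$. By (11), derivatives in $y$ gain a factor $e^{-7(D-t)/8}$. Hence, by (10), $T_{s,z}:\mathcal F\to\mathcal B$ is uniformly bounded. It is pointwise holomorphic in the parameters, and therefore holomorphic in operator norm.

*Step 1: inverting $T_{s,0}$ modulo $\mathcal F$.* Define a bounded map $\mathsf S_s:\mathcal B\to\mathcal F$ by
$$\mathsf S_s\theta=g_s^{-1}L_s^{(y)}(g_s\theta)=s(s+1)g_2\theta+2s\nabla_y\ell\cdot\nabla_y\theta-\Delta_y\theta .$$
Green's formula for large $\operatorname{Re}s$, followed by analytic continuation, gives
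$$T_{s,0}\mathsf S_s\theta(x,y)=s(s+1)\int J^sg_2(w,y)\,\theta(x,w)\,dw .$$
Integration along $\gamma_{wy}$ shows that $|\theta(x,w)-\theta(x,y)|\le Ce^{-3t/4}\|\theta\|_{\mathcal B}$. By (10), replacing $\theta(x,w)$ by $\theta(x,y)$ in the integral costs $O(e^{-3D/4})\|\theta\|_{\mathcal B}$.

The remaining factor $T_{s,0}\mathsf S_s1$ is radial and lies in $\mathcal B$. So it is within $Ce^{-3D/4}$ of its limit at infinity. Take $y=i$ and let $x\to i\infty$. Since $J\le2$, dominated convergence shows that the limit is $\mathfrak c(s)$. Therefore
$$T_{s,0}\mathsf S_s-\mathfrak c(s)\ \text{ is bounded from }\mathcal B\text{ to }\mathcal F.\tag{16}$$

*Step 2: inverting $T_{s,z}$ modulo $\mathcal F$.* The operator $\mathsf K=\mathfrak c(s)^{-1}(T_{s,z}-T_{s,0})\mathsf S_s$ has norm at most $C|z|$ on $\mathcal B$. Decrease $z_0$ so that this is at most $\frac12$, and put
$$\mathsf R_{s,z}=\mathfrak c(s)^{-1}\mathsf S_s(1+\mathsf K)^{-1}:\mathcal B\to\mathcal F .$$
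By (16),
$$T_{s,z}\mathsf R_{s,z}-1=\big(\mathfrak c(s)^{-1}T_{s,0}\mathsf S_s-1\big)(1+\mathsf K)^{-1}$$
is bounded from $\mathcal B$ to $\mathcal F$.

*Step 3: the equation.* Differentiation gives $L_sG=G\,\big(s(s+1)g_2+z\theta_{s,z}\big)$, where
$$\theta_{s,z}=2s\nabla_x\ell\cdot\nabla_x\Phi-\Delta_x\Phi-z\nabla_x\Phi\cdot\nabla_x\Phi .$$
By almost additivity, $\theta_{s,z}$ is bounded in $\mathcal B$.

The kernel $\sigma_0=P/g_{s_0}$ is $O(g_2)$, so it lies in $\mathcal F$. Equation (13) says that $T_{s_0,0}\sigma_0=\theta_{s_0,0}$. Set
$$\sigma=\sigma_0+\mathsf R_{s,z}(\theta_{s,z}-T_{s,z}\sigma_0).$$
Then $\sigma$ and $\theta_{s,z}-T_{s,z}\sigma$ are bounded in $\mathcal F$, and $\sigma=\sigma_0$ at $(u,z)=(1,0)$. Thus (15) holds with
$$\Sigma=G\sigma,\qquad Q=G\,\big(s(s+1)g_2+z(\theta_{s,z}-T_{s,z}\sigma)\big).$$
The decay follows from $|G|\le Ce^{-0.4d}$. ∎

By Schur's test, $\Sigma$ and $Q$ are uniformly bounded holomorphic families of operators on $L^2(X)$. For $|u|\le\frac12$ the same is true of $G$. There (15) is an operator identity, and $G$ maps $L^2(X)$ into the domain of $H$.

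## 6. Proof of Proposition B

Let $k_n$ be the coefficient of $u^n$ in $g_{s(u)}$. Cauchy's estimate on $|u|=\frac12$ gives
$$|k_n|\le4\cdot2^ne^{-2d}.\tag{17}$$
The coefficient of $u^n$ in $G$ is $K_z=k_ne^{z\Phi}$. We study the holomorphic functions
$$m_j(z)=\langle K_z\psi_j,\psi_j\rangle .$$
We decrease $z_0$ when needed, and assume $2\varepsilon_0<z_0$.

### 6.1 A bound for real $z$

**Lemma 8.** *For real $z$ with $|z|<z_0$, the operator norm of $K_z$ on $L^2(X)$ is at most $Ce^{Cnz^2}$.*

*Proof.* Let $E'$ be the function of $H$ with multiplier
$$\frac{\hat E_{s_0}(\mu)/\mathfrak c(s_0)-1}{\mu^2-\lambda^2}.$$
The numerator is bounded and holomorphic for $|\operatorname{Im}\mu|\le1$, and it vanishes at $\pm\lambda$. So $E'$ is uniformly bounded and maps into the domain of $H$. By construction, $P=a+L_{s_0}E'a$.

For $|u|\le1$ we have $\Sigma=P+O(|z|+|1-u|)$. Consequently
$$L_s-z\Sigma=\mathsf M(u)(1-zE'a),\qquad\mathsf M(u)=L_s-za+O\big(|z|(|z|+|1-u|)\big),$$
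where the error is a bounded operator, holomorphic in $u$.

The operator $za$ is self-adjoint, and $2(1-\operatorname{Re}u)=1-|u|^2+|1-u|^2$. Hence
$$\operatorname{Im}\mathsf M(u)\ge\tfrac\alpha2(1-|u|^2)-Cz^2 .$$
On a disc $|u|<\rho=1-C'z^2$, it follows that $\mathsf M(u)$ is invertible and $\operatorname{Im}\mathsf M(u)^{-1}\le0$. Also $\|\mathsf M(0)^{-1}\|\le C$.

Carathéodory's inequality states that if $\sum c_mu^m$ has nonnegative real part on $|u|<\rho$, then $|c_m|\le2|c_0|\rho^{-m}$. Apply it to $i\langle\mathsf M(u)^{-1}v,v\rangle$ and polarize. The $m$-th Taylor coefficient of $\mathsf M^{-1}$ then has norm at most $C\rho^{-m}$.

The $m$-th coefficient of $Q$ has norm at most $C(1+\delta)^{-m}$. Near $u=0$ we have $G=(1-zE'a)^{-1}\mathsf M^{-1}Q$. Multiplying the series gives $\|K_z\|\le C\rho^{-n}\le Ce^{Cnz^2}$. ∎

### 6.2 The derivative at zero

Put $u_\mu=1-i(\mu^2-\lambda^2)/\alpha$. The multiplier of $L_s$ is $i\alpha(u_\mu-u)$. So, for $|u|\le\frac12$,
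$$\hat g_s(\mu)=\frac{\hat E_s(\mu)}{i\alpha(u_\mu-u)}.\tag{18}$$
The numerator is holomorphic on $|u|<1+3\delta$, and is bounded uniformly in real $\mu$.

**Lemma 9.** *If $\lambda_j\in I$ and $|\lambda_j-\lambda|\le n^{-1/2}$, then $|m_j'(0)|\ge cn\langle a\psi_j,\psi_j\rangle-C\sqrt n$.*

*Proof.* Write $u_j=u_{\lambda_j}$. Differentiating (15) at $z=0$ gives
$$\langle\partial_zG\,\psi_j,\psi_j\rangle=\frac{p(u)}{(i\alpha)^2(u_j-u)^2},$$
where
$$p(u)=\hat E_s(\lambda_j)\langle\Sigma\psi_j,\psi_j\rangle+i\alpha(u_j-u)\langle\partial_zQ\,\psi_j,\psi_j\rangle .$$
The function $p$ is holomorphic and uniformly bounded on $|u|<1+3\delta$. Moreover $|u_j-1|\le Cn^{-1/2}$ and $1\le|u_j|\le1+C/n$.

Subtract the principal part at $u_j$ and take the coefficient of $u^n$. This gives
$$m_j'(0)=-\alpha^{-2}(n+1)u_j^{-n-2}p(u_j)+O(1).$$
Since $\Sigma=P$ at $(1,0)$, we have $p(u_j)=\mathfrak c(s_0)\langle a\psi_j,\psi_j\rangle+O(n^{-1/2})$. The lemma follows. ∎

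### 6.3 A bound for complex $z$

We need an expander Chernoff bound for the geodesic flow. The function $b_1$ of Lemma 6 satisfies
$$0\le b_1\le C,\qquad\mathbf Eb_1\le C\varepsilon,\qquad b_1(x)\le C\int_{B(x,1)}b_1 .$$

**Lemma 10.** *Let $\gamma$ be a geodesic whose initial vector is chosen with the Liouville probability measure on $SX$. For $0\le\tau\le c$,*
$$\mathbb E\exp\Big(\tau\sum_{m=0}^nb_1(\gamma(m))\Big)\le e^{C\tau\varepsilon n}.$$

*Proof.* Take integers $i_0<\dots<i_p$ with gaps $t_1,\dots,t_p$. We first show that
$$\mathbb E\prod_{\nu=0}^pb_1(\gamma(i_\nu))\le C^{p+1}\varepsilon\prod_{\nu=1}^p(\varepsilon+e^{-ct_\nu}).\tag{19}$$

By invariance of the measure, assume $i_0=0$. Lift $\gamma$ to $\mathbb H$ and put $w_0=\gamma(0)$. For $\nu\ge1$, bound $b_1(\gamma(i_\nu))$ by $C$ times the integral of $b_1(w_\nu)$ over $B(\gamma(i_\nu),1)$. These points satisfy $d(w_{\nu-1},w_\nu)\le t_\nu+2$. Given $w_0$ and $w_p$, the admissible initial directions have measure at most $Ce^{-(t_1+\dots+t_p)}$.

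The expectation is therefore at most
$$C^pV^{-1}\langle b_1M_{t_1+2}b_1\cdots M_{t_p+2}b_1,1\rangle\le C^p\,\mathbf Eb_1\prod_\nu\|b_1^{1/2}M_{t_\nu+2}b_1^{1/2}\| .$$
By the spectral gap, each norm is at most $\mathbf Eb_1+Ce^{-ct_\nu}$. This proves (19).

Now use $e^{\tau b_1}\le1+2\tau b_1$, expand the product over $m$, and apply (19). Expand also the product in (19), and cut the sequence $(i_\nu)$ at every gap where the term $\varepsilon$ is chosen. This splits the sequence into blocks with distinct starting points.

A block with internal gaps $t_1,\dots,t_q$ has weight $C\tau\varepsilon\prod_\nu(C\tau e^{-ct_\nu})$. For small $\tau$, the blocks with a given starting point have total weight at most $2C\tau\varepsilon$. The whole sum is thus at most $(1+2C\tau\varepsilon)^{n+1}$. ∎

**Lemma 11.** *All but $CVn^{-1/2}e^{-\varepsilon^2n}$ indices $j$ satisfy $\sup_{|z|\le\varepsilon}|m_j(z)|\le e^{C\varepsilon^2n}$.*

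*Proof.* By (18),
$$|\hat k_n(\mu)|\le C\sum_{m=0}^n(1+\delta)^{-m}|u_\mu|^{-(n-m+1)} .$$
For $p\ge1$,
$$\int_0^\infty|u_\mu|^{-2p}\mu\,d\mu\le C\int_{\mathbb R}(1+t^2)^{-p}\,dt\le Cp^{-1/2}.$$
Plancherel's formula and Minkowski's inequality give $\|k_n\|_2^2\le Cn^{-1/2}$.

Let $K_z^0=K_z\mathbf 1_{d\le n}$. By (17), Schur's test and $|e^{z\Phi}|\le Ce^{d/20}$,
$$\|K_z-K_z^0\|\le C2^ne^{-0.95n}\le C .$$
For $|z|\le2\varepsilon$, polar coordinates, (14) and Lemma 10 give $\|K_z^0\|_\Gamma^2\le V\|k_n\|_2^2\,e^{C\varepsilon^2n}$. By (3),
$$\sum_j|\langle K_z^0\psi_j,\psi_j\rangle|^2\le CVn^{-1/2}e^{C\varepsilon^2n}.$$

Each summand is subharmonic in $z$. Its supremum over $|z|\le\varepsilon$ is therefore at most four times its mean over $|z|\le2\varepsilon$. So the same bound holds for the sum of these suprema. Markov's inequality and $\varepsilon^2n\ge1$ finish the proof. ∎

### 6.4 Conclusion

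Let $j$ satisfy the bound of Lemma 11, with $\lambda_j\in I$ and $|\lambda_j-\lambda|\le n^{-1/2}$. Put
$$\tilde m(z)=C^{-1}e^{-Cnz^2}m_j(z).$$
By Lemma 8, $|\tilde m|\le1$ on $[-\varepsilon,\varepsilon]$. By Lemma 11, $|\tilde m|\le e^{C'\varepsilon^2n}$ on $|z|\le\varepsilon$.

In either half-disc, the harmonic measure of the semicircle seen from a point $|z|\le\varepsilon/2$ is at most $C|\operatorname{Im}z|/\varepsilon$. The two-constants theorem gives
$$\log|\tilde m(z)|\le C\varepsilon n\,|\operatorname{Im}z|\qquad(|z|\le\varepsilon/2).$$
Thus $|\tilde m|\le C$ on the circle $|z|=(2\varepsilon n)^{-1}$, which lies in this disc. Cauchy's estimate gives $|m_j'(0)|\le C\varepsilon n$. By Lemmas 5 and 9,
$$\int_Xf_1|\psi_j|^2\le\langle a\psi_j,\psi_j\rangle\le C\varepsilon+Cn^{-1/2}\le C\varepsilon .$$

Covering $I$ by $C\sqrt n$ such windows proves Proposition B, and with it Theorem 1. ∎

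## 7. Proofs of Corollary 2 and Theorem 3

We use the collar theorem [Bu, Chapter 4]. The primitive closed geodesics of length $l<1$ have disjoint collars with metric $d\rho^2+l^2\cosh^2\!\rho\,dt^2$, where $t\in\mathbb R/\mathbb Z$. Each collar has half-width $\log(1/l)+O(1)$ and area comparable to $1$. The injectivity radius is comparable to $l\cosh\rho$ in a collar, and is bounded below outside the collars.

The elements of $\Gamma$ that move a point $x$ by at most $\frac12$ are powers of one core geodesic. There are at most $C/\min(1,\operatorname{inj}x)$ of them. Covering $B(x,R)$ by balls of radius $\frac14$ gives
$$\#\{\gamma:d(x,\gamma x)\le R\}\le Ce^R/\min(1,\operatorname{inj}x).\tag{20}$$
Let $m$ be the number of collars. Integrating (20) gives
$$V\Theta(R)\le Ce^R\big(\operatorname{Vol}\{\operatorname{inj}\le R\}+m+\Lambda\big).\tag{21}$$

**Proof of Corollary 2.** Part (a) follows by integrating the tail bound.

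For (b), let $A$ be multiplication by the sign of the function inside the norm. The norm then equals $|\mathcal J|^{-1}\sum_{j\in\mathcal J}\xi_j$. This is at most
$$\int_0^\infty\min\Big(1,\frac{CV}{|\mathcal J|}e^{-c\varepsilon^2R}\Big)d\varepsilon ,$$
which gives the stated bound.

For (c), the congruence covers have systole at least $\frac43\log g-O(1)$ [BS], so $\Theta(R)=0$. Their spectral gap is at least $\frac3{16}$, by Selberg's theorem and the Jacquet–Langlands correspondence.

With probability tending to $1$, a Weil–Petersson surface has a uniform spectral gap [Mi]. It also satisfies [Mo]
$$\operatorname{inj}X\ge g^{-1/24},\qquad\operatorname{Vol}\{\operatorname{inj}<\tfrac16\log g\}\le Cg^{-1/3}V .$$
For $R=\frac18\log g$, (20) gives $e^R\Theta(R)\le Cg^{1/4+1/24-1/3}\to0$. ∎

**Proof of Theorem 3.** We omit the index $p$. The injectivity radius is bounded above in the collars, so BS convergence gives $m=o(V)$.

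*Sufficiency.* Suppose $\Lambda=o(V)$. By (21), $\Theta(R)\to0$ for every fixed $R$; this is Plancherel convergence in the sense of [De]. Hence Corollary 2(a) applies with some $R\to\infty$. It remains to check that $N_I\ge cV$.

For radial $\kappa\in C_c^\infty$, integrating the periodized kernel over the diagonal gives $V^{-1}\sum_j\hat\kappa(\lambda_j)\to\kappa(0)$. Viewed as functions of the Laplace eigenvalue, the transforms $\hat\kappa$ are dense in $C_0[0,\infty)$, by Stone–Weierstrass. Apply the limit to $\kappa*\chi*\chi$. It follows that the uniformly bounded measures $V^{-1}\sum_j\hat\chi(\lambda_j)^2\delta_{\lambda_j}$ converge vaguely to $\hat\chi^2$ times the Plancherel measure. So $N_I/V$ has a positive limit, and the variance tends to zero.

*Necessity.* Let $A$ be multiplication by the indicator function of the union $\mathcal C$ of the collars. Then $\langle A\rangle_\lambda=O(m/V)\to0$.

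On functions of $\rho$ in a collar, conjugation by $\cosh^{1/2}\rho$ turns $H$ into $-\partial_\rho^2+\frac14\cosh^{-2}\rho$. Let $\lambda$ be the midpoint of $I$, let $W$ be a large constant, and let $\omega\in C_c^\infty(-1,1)$ be a fixed bump. Consider the functions
$$v=\cosh^{-1/2}(\rho)\,e^{i\lambda\rho}\,\omega\big((\rho-\rho_0)/W\big)$$
that are supported in the part $\rho\ge W$ of a collar.

They satisfy $\|(H-\lambda^2)v\|\le C\|v\|/W$. For large $W$, at least half of the spectral mass of each $v$ therefore lies in $I$. We can choose at least $c\Lambda-Cm$ of them with disjoint supports. Bessel's inequality gives
$$\sum_{\lambda_j\in I}\int_{\mathcal C}|\psi_j|^2\ge c\Lambda-Cm .$$

By (4) and (21), $N_I\le C(V+\Lambda)$. Suppose that $\Lambda/V$ stays away from $0$ along a subsequence. Then $N_I^{-1}\sum_{\lambda_j\in I}\xi_j$ also stays away from $0$, so the variance does not tend to zero. ∎
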